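\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{crl}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cs}{\mathbb C^*}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Bundles with Reinhardt or bounded fiber over Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a holomorphic bundle over an arbitrary Stein manifold, with fiber a Stein domain $D\subset\C^d$. We say that the monodromy on $H^1(D,\Z)$ is majorizable if its norm has a plurisuperharmonic majorant on the universal cover of each relatively compact subdomain of the base.

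When $D$ is Reinhardt and the transition maps are monomial, we prove that $E$ is Stein if and only if this condition holds. Over an annulus this is Zaffran's inequality $m\log\rho(M)\le 2\pi^2$. We also prove that the condition is sufficient for \emph{every} bounded $D$ with finite first Betti number. With the same methods, we:\\
-- show that a bounded counterexample to Serre's question with $b_1<\infty$ has an automorphism acting on $H^1$ with spectral radius $>1$, so that $b_1\geq 2$;\\
-- decide the Steinness of all bundles with bounded Reinhardt fiber, and answer a question of Oeljeklaus and Zaffran;\\
-- show that any bundle with bounded Stein fiber is Stein over a thin enough base.
\end{abstract}

\maketitle

\noindent
A Stein manifold $D$ is \emph{of class} $\cS$ if every bundle with fiber $D$ and Stein base has a Stein total space. Serre asked whether this is always the case. It fails for $\C^2$ (\cite{Sko}, see also \cite{Dem}). It holds for open Riemann surfaces \cite{Mok}, for hyperconvex domains \cite{Steh}, and for bounded Stein domains with $b_1=0$ \cite{Siu}. The first bounded counterexample, a Reinhardt domain with $b_1=2$, is due to C\oe ur\'e and L\oe b \cite{CL}. It has recently been used to settle the Levi problem on singular Stein spaces \cite{KO}.

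The bounded Reinhardt domains of class $\cS$ were determined in $\C^2$ by Pflug and Zwonek \cite{PZ}, in $\C^3$ by Oeljeklaus and Zaffran \cite{OZ}, and in $(\Cs)^d$ by Zaffran \cite{Zaf}. The last result comes from a sharp theorem on individual bundles. Let $D\subset(\Cs)^d$ be a Stein Reinhardt domain preserved by the monomial map with matrix $M\in GL_d(\Z)$. Let $\rho(M)$ be the larger of the spectral radii of $M^{\pm1}$. The main theorem of \cite{Zaf} says that the bundle $E_m(D,M)$ with this monodromy over $A_m=\{1<|w|<e^m\}$ is Stein exactly when
\begin{equation}\label{zaf}
m\log\rho(M)\le 2\pi^2 .
\end{equation}
Over other Stein bases, \cite{OZ} gives a sufficient condition and, for $d=2$, a necessary one, with a gap between them. (For criteria over compact bases, see \cite{Tak}.)

Here we extend (\ref{zaf}) to an exact criterion over every Stein base, and we show that its sufficiency does not require the Reinhardt symmetry. We also show by examples that, for general bounded fibers, the converse is false.

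\section{Setting and results}

Bundles are holomorphic and locally trivial, and ``psh'' stands for plurisubharmonic. Let $B$ be a connected Stein manifold with a base point $b_0$. For a domain $\Omega\ni b_0$, we denote by $\tilde\Omega$ its universal cover, on which $\pi_1(\Omega)$ acts, and by $o\in\tilde\Omega$ the base point. Functions on $\pi_1(B)$ are pulled back to $\pi_1(\Omega)$ without change of notation.

\begin{dfn}
A function $\ell:\pi_1(B)\to[0,\infty)$ is \emph{majorizable on $B$} if, for every domain $\Omega$ with $b_0\in\Omega\Subset B$, there are a plurisuperharmonic function $N\ge0$ on $\tilde\Omega$, $N\not\equiv\infty$, and a neighborhood $U$ of $o$ such that
$$N\ge\ell(\gamma)\ \text{ on }\gamma U\qquad\text{for all }\gamma\in\pi_1(\Omega).$$
\end{dfn}

Let $E\to B$ be a bundle with fiber $D$, where $b_1(D)<\infty$. Then $H^1(D,\Z)\cong\Z^k$ with $k\le b_1(D)$, and we write its elements as row vectors $\kappa$. Pull $E$ back to $\tilde B$ and identify the cohomology groups of the fibers by continuation. A deck transformation $\gamma$ then acts by pull-back as $\kappa\mapsto\kappa M_\gamma$, and $\gamma\mapsto M_\gamma\in GL_k(\Z)$ is a homomorphism. If $k=0$, we set $\|M_\gamma\|=\rho(M_\gamma)=1$.

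A map is \emph{monomial} if it has the form $z\mapsto cz^M$, with $j$-th component $c_jz_1^{M_{j1}}\cdots z_d^{M_{jd}}$, where $c\in(\Cs)^d$ and $M\in GL_d(\Z)$. In a transition map, $c$ may depend holomorphically on the point of the base.

\begin{MainTheorem}
Let $E$ be a bundle over a Stein manifold $B$, with fiber a Stein domain $D\subset\C^d$.
\begin{enumerate}
\item Assume that $D$ is Reinhardt and the transition maps are monomial. Then $E$ is Stein if and only if $\gamma\mapsto\|M_\gamma\|$ is majorizable on $B$.
\item Assume that $D$ is bounded and $b_1(D)<\infty$. If $\gamma\mapsto\|M_\gamma\|$ is majorizable on $B$, then $E$ is Stein.
\end{enumerate}
\end{MainTheorem}

In (1), $D$ may be unbounded and may meet the coordinate hyperplanes. In (2), nothing is assumed about the boundary of $D$ or the transition maps. The proof occupies Sections \ref{onlyif}--\ref{bounded}.

\subsection{Case of a one-dimensional base.}
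Let $B$ be the interior of a compact bordered Riemann surface. Give $\tilde B$ its Poincar\'e metric of curvature $-1$, and put
$$\delta(\ell)=\inf\Big\{s>0\ \Big|\ \sum_{\gamma\in\pi_1(B)}\ell(\gamma)\,e^{-s\dist(o,\gamma o)}<\infty\Big\}.$$

\begin{thm}\label{surface}
On such a surface, $\ell$ is majorizable if and only if $\delta(\ell)\le1$.
\end{thm}

On an arbitrary open Riemann surface, it follows that $\ell$ is majorizable if and only if $\delta(\ell)\le 1$ on each smoothly bounded $\Omega\Subset B$.

The closed geodesic of $A_m$ has length $2\pi^2/m$. For $\ell(n)=\|M^n\|$ we thus get $\delta(\ell)=m\log\rho(M)/2\pi^2$, and we recover (\ref{zaf}).

In general, annuli do not detect Steinness. Let $\Gamma\subset SL_2(\Z)$ be finitely generated, with all nontrivial elements hyperbolic, and let $E=(\mathbb H\times(\Cs)^2)/\Gamma\to\mathbb H/\Gamma$. Since $\|\gamma\|=e^{\dist(i,\gamma i)/2}$, the exponent $\delta$ is $\frac12$ plus the critical exponent of $\Gamma$. By \cite{Sul}, \emph{$E$ is Stein if and only if the limit set of $\Gamma$ has Hausdorff dimension at most $\frac12$.} There are such groups with dimension close to $1$ (\emph{cf.} \cite{BK}). Yet the pull-back of $E$ to an annulus always satisfies (\ref{zaf}). Indeed, by the Schwarz lemma, a holomorphic map from $A_m$ in the class $\gamma$ has $2\pi^2/m\ge2\log\rho(\gamma)$.

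\subsection{Case of a bounded $D$.}
A bundle with bounded fiber is flat \cite{Roy}. This means that $E=(\tilde B\times D)/\pi_1(B)$ for an action $\gamma(w,z)=(\gamma w,g_\gamma z)$, with $g_\gamma\in\Aut(D)$. For $g\in\Aut(D)$, we denote by $J_g$ its Jacobian determinant and by $M_g$ its matrix on $H^1(D,\Z)$.

\begin{crl}\label{classS}
Let $D$ be a bounded Stein domain with $b_1(D)<\infty$.
\begin{enumerate}
\item[(a)] The bundle over $A_m$ with monodromy $g$ is Stein if $m\log\rho(M_g)\le2\pi^2$.
\item[(b)] If $\rho(M_g)=1$ for all $g\in\Aut(D)$, then $D\in\cS$. In particular, $D\in\cS$ whenever $b_1(D)\le1$.
\end{enumerate}
\end{crl}

Part (b) extends Siu's theorem \cite{Siu}, and the bound $b_1\le 1$ is optimal by \cite{CL}.

The next result needs no assumption on $b_1$. Fix $z_0\in D$. Let $k_D$ be the Kobayashi distance, normalized so that the disk has curvature $-1$, and let $\tau(g)=\lim_n k_D(z_0,g^nz_0)/n$, which is finite.

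\begin{thm}\label{anyD}
Let $D$ be any bounded Stein domain. A bundle $E$ with fiber $D$ over a Stein manifold $B$ is Stein if $\gamma\mapsto\log^+\big(1/|J_{g_\gamma}(z_0)|\big)$ is majorizable on $B$. Moreover:
\begin{enumerate}
\item[(a)] the bundle over $A_m$ with monodromy $g$ is Stein if $m\,\tau(g)\le2\pi^2$;
\item[(b)] for any $E\to B$ with fiber $D$, each compact connected totally real submanifold of $B$ has a Stein neighborhood over which $E$ is Stein.
\end{enumerate}
\end{thm}

This answers the two questions on thin bases raised in \cite[\S3.2]{Zaf}. The constant in (a) is optimal. Indeed, the C\oe ur\'e--L\oe b domain is covered by a product of two half-planes, on which $g$ acts by the dilations $\rho(M_g)^{\pm1}$, so $\tau(g)\le\log\rho(M_g)$.

\subsection{Case of a bounded Reinhardt $D$.}
Such a domain may have automorphisms that are not monomial. The Kruzhilin--Shimizu normal form, recalled in Section \ref{reinhardt}, provides an $\Aut(D)$-equivariant projection $D\to P$. Here $P$ is a product of balls and of a vector space, possibly reduced to a point. So a bundle $E\to B$ with fiber $D$ has an associated bundle $B'\to B$ with fiber $P$, and $\pi_1(B')=\pi_1(B)$.

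\begin{thm}\label{allR}
Let $D\subset\C^d$ be a bounded Stein Reinhardt domain.
\begin{enumerate}
\item[(a)] $D\in\cS$ if and only if $\rho(M)=1$ for every monomial automorphism $z\mapsto cz^M$ of $D$.
\item[(b)] Let $E$ be any bundle with fiber $D$ over a Stein manifold $B$. Then $B'$ is Stein, and $E$ is Stein if and only if $\gamma\mapsto\|M_\gamma\|$ is majorizable on $B'$.
\end{enumerate}
\end{thm}

Part (a) answers the Question in \cite[\S1]{OZ}, and confirms the expectation stated in \cite[\S1.1]{Zaf}.

\subsection{Remark: No converse for general bounded fibers.}\label{noconverse}
One might hope that part (2) of the Main Theorem and Corollary \ref{classS}(b) are equivalences. Neither is.

Let $M=\left[\begin{smallmatrix}0&1\\-1&3\end{smallmatrix}\right]$, with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. Define pluriharmonic functions $x_\pm$ on $(\Cs)^2$ by
$$(\log|z_1|,\log|z_2|)=-x_+(z)\,(1,\lambda)-x_-(z)\,(1,\lambda^{-1}).$$
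Then $x_\pm(z^M)=\lambda^{\pm1}x_\pm(z)$, and $D_0=\{x_+>0,\ x_->0\}$ is a bounded C\oe ur\'e--L\oe b domain. The functions $h_\pm(u)=\Re\lambda^{\pm u}$ are positive on the strip $S=\{|\Im u|<\pi/(2\log\lambda)\}$. Put
$$D_1=S\times D_0,\qquad D_2=\big\{(u,z)\in D_1\ \big|\ h_\pm(u)<x_\pm(z)<2h_\pm(u)\big\}.$$
Identifying $S$ with the disk, we see both as bounded domains in $\C^3$, and $D_1$ is Reinhardt. Both have $b_1=2$. Both are preserved by $g(u,z)=(u+1,z^M)$, which has $M_g=M$.

\begin{prop}
The bundle over $A_m$ with fiber $D_1$ and monodromy $g$ is Stein for every $m$. The domain $D_2$ belongs to $\cS$.
\end{prop}

\begin{proof}
We have $S/\Z\cong A_{m_0}$ with $m_0\log\lambda=2\pi^2$. The bundle in question is an unramified cover of $A_m\times E_{m_0}(D_0,M)$, which is Stein by (\ref{zaf}). Hence it is Stein \cite{Stein}.

Let $v$ be a continuous negative subharmonic exhaustion of $S$. The maximum of $v$, $h_\pm-x_\pm$ and $x_\pm-2h_\pm$ is a continuous negative psh exhaustion of $D_2$. So $D_2$ is hyperconvex, and $D_2\in\cS$ by \cite{Steh}.
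\end{proof}

The first example also shows that $B'$ cannot be replaced by $B$ in Theorem \ref{allR}(b).

\section{Main Proofs.}

By a \emph{torus bundle} we mean a bundle $\cT\to B$ with fiber $(\Cs)^k$ and monomial transition maps. On its pull-back to $\tilde B$, we use local fiber coordinates $z_1,\dots,z_k$ whose classes form the chosen basis of $H^1$. Two such systems differ by a map $z\mapsto c(w)z$, and $\gamma$ acts by $(w,z)\mapsto(\gamma w,c(w)z^{M_\gamma})$.

\subsection{Proof of the ``only if'' part for torus bundles.}\label{onlyif}
We use Laurent coefficients as in \cite{Zaf}. In place of a Phragm\'en--Lindel\"of argument, we read off the majorant directly from them.

\begin{prop}\label{necessary}
Let $X$ be an open subset of a torus bundle $\cT\to B$, whose fibers are nonempty Reinhardt domains. If $X$ is Stein, then $\|M_\gamma\|$ is majorizable on $B$.
\end{prop}

\begin{proof}
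By Cartan's theorem, some $f\in\cO(X)$ equals $\sum_j(z_j+z_j^{-1})$ on the fiber over $b_0$. Pull $f$ back over $\tilde B$ and expand it locally as $\sum_\kappa f_\kappa(w)z^\kappa$. A change of coordinates multiplies $f_\kappa$ by $c^\kappa$. Hence $G_\kappa=f_\kappa f_{-\kappa}$ is a well-defined holomorphic function on $\tilde B$. The invariance of $f$ gives
$$G_\kappa(\gamma w)=G_{\kappa M_\gamma}(w).$$

Locally in $w$, $f$ is bounded on a set $\{|\log|z|-x|\le\varepsilon\}$ for some $x\in\R^k$ and $\varepsilon>0$. There, Cauchy's inequalities give $|f_{\pm\kappa}|\le Ce^{\mp\langle\kappa,x\rangle-\varepsilon|\kappa|}$. So for each compact $Q\subset\tilde B$ there are $C,\varepsilon>0$ such that $|G_\kappa|\le Ce^{-\varepsilon|\kappa|}$ on $Q$ for all $\kappa$.

Given $\Omega\Subset B$, take for $Q$ a neighborhood of $o$ whose translates cover the preimage of $\Omega$. Let $G=G_{e_1}\cdots G_{e_k}$, where $(e_j)$ is the standard basis. Then $G(o)=1$. Since $\sum_j|e_jM_\gamma|\ge\|M_\gamma\|$, we have $|G|\le C^ke^{-\varepsilon\|M_\gamma\|}$ on $\gamma Q$. The pull-back to $\tilde\Omega$ of $\varepsilon^{-1}\log(C^k/|G|)$ is the required majorant.
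\end{proof}

\subsection{Proof of the ``if'' part for torus bundles.}\label{tools}
The lemmas of this section apply to any bundle $E\to B$ with Stein fiber, and will be used again for bounded fibers.

\emph{Outline of the proof:} it is enough to find, over each relatively compact part of $B$, a psh function that is proper along the fibers (Lemma \ref{stein}). We first smooth the majorant $N$ (Lemma \ref{smooth}). We then use a strictly psh function on $B$ to perturb it (Lemma \ref{room}). The perturbed functions give local psh functions on $E$, which we glue by taking maxima (Lemmas \ref{glue} and \ref{linear}).

Fix a smooth strictly psh exhaustion $\psi\ge0$ of $B$. Let $B_t$ be the component of $\{\psi<t\}$ containing $b_0$. We lift functions from $B$ to $\tilde B$ and to $E$ without changing their names.

\begin{lem}\label{stein}
Assume that for each large $t$ there is a continuous psh function $\Theta$ on $E|_{B_t}$ such that all the projections $\{\Theta\le c\}\to B_t$ are proper. Then $E$ is Stein.
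\end{lem}

\begin{proof}
The function $u=\max(\Theta,0)+1/(t-\psi)$ is a continuous psh exhaustion of $E|_{B_t}$. A partition of unity on $B$ gives a smooth function $\phi$ on $E$ that is strictly psh on each fiber. For large $C$, the function $\phi+C\psi+1/(c-u)$ is a strictly psh exhaustion of the relatively compact set $\{u<c\}$. This set is therefore Stein \cite{Nar}.

In a Stein manifold, any union of components of a sublevel set of a continuous psh function is Runge. An increasing union of Stein open sets, each Runge in the next, is Stein \cite{Stein}. Apply these facts to the sets $\{u<c\}$, and then to the sets $E|_{B_t}$.
\end{proof}

\noindent{\bf Reduction.} Fix $\Omega=B_t$ and a majorizable function $\ell$. To construct $\Theta$, we may replace $B$ by $B_s$, where $s>t$ is a regular value of $\psi$. So we assume that $\Gamma=\pi_1(B)$ is finitely generated, with word length $|\gamma|$, and that $\ell$ has a majorant on all of $\tilde B$. Choose a domain $\Omega_1$ with $\Omega\Subset\Omega_1\Subset B$, large enough for its preimage $\hat\Omega_1\subset\tilde B$ to be connected.

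For a smooth real function $f$ on $\tilde B$, we write $f'=\partial f(\xi)$ and $\cL f=\partial\bar\partial f(\xi,\bar\xi)$. Here $\xi$ is a tangent vector normalized by $\cL\psi=1$. Inequalities are meant for all such $\xi$.

\begin{lem}\label{smooth}
There is a smooth plurisuperharmonic $N>0$ on $\hat\Omega_1$ such that $N'/N$ is bounded, and such that $\ell(\gamma)/N(\gamma w)$ is bounded for $\gamma\in\Gamma$ and $w$ in any compact subset of $\hat\Omega_1$.
\end{lem}

\begin{proof}
Embed $B$ in $\C^n$, and take a holomorphic retraction $W\to B$ of a connected neighborhood \cite{DG}. The covering $\tilde B\to B$ pulls back to a covering $\tilde W\to W$. The majorant pulls back to a plurisuperharmonic function $N_0$ on $\tilde W$, and we may assume $N_0\ge1$. There is $r>0$ such that the Riemann domain $\tilde W$ contains the closed ball of radius $3r$ about each $w\in\hat\Omega_1$.

Let $I(w)$ be the integral of $N_0$ over the ball $\mathbb B(w,r)$. For $y\in\mathbb B(w,r)$, the mean value inequality on $\mathbb B(y,2r)$ gives $N_0(y)\ge cI(w)$. Let $N$ be the restriction to $\hat\Omega_1$ of the convolution of $N_0$ with a smooth probability density supported in $\mathbb B(0,r)$. Then $N$ is smooth and plurisuperharmonic, $N\ge cI$, and $|N'|\le CI$. So $N'/N$ is bounded.

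Finally $I(\gamma o)\ge c'\ell(\gamma)$. The bound on $N'/N$ and the connectedness of $\hat\Omega_1$ allow us to pass from $o$ to any compact set.
\end{proof}

We will use the following consequence of the Leibniz rule. If $P,\eta>0$ are smooth, $|P'|\le C_1P$ and $\cL P\le C_2P$, then
\begin{equation}\label{leibniz}
\cL(P\eta)\le P\,\big(\cL\eta+2C_1|\eta'|+C_2\eta\big).
\end{equation}

\begin{lem}\label{room}
Given $C_0\geq 0$, there are $\varepsilon>0$ and a bounded smooth function $\eta\ge1$ on $\Omega$ with the following property. On an open subset of $\tilde B$ lying over $\Omega$, let $N>0$ be smooth and plurisuperharmonic with $|N'|\le C_0N$, and let $\phi$ be smooth with $|\phi'|\le\varepsilon$ and $|\cL\phi|\le\varepsilon$. Then $N^qe^\phi\eta$ is plurisuperharmonic for $1\le q\le1+\varepsilon$.
\end{lem}

\begin{proof}
Let $P=N^qe^\phi$ and assume $\varepsilon\le1$. Then $|P'|\le C_1P$ with $C_1=2C_0+1$. Since $\cL N\le0$,
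$$\frac{\cL P}{P}\le-q\Big|\frac{N'}{N}\Big|^2+\cL\phi+\Big|q\frac{N'}{N}+\phi'\Big|^2\le2(C_0+1)^2\varepsilon .$$
Put $a=C_1^2+1$ and $\eta=C_3-e^{a\psi}$, with $C_3$ so large that $\eta\ge1$ on $\Omega$. Then
$$\cL\eta+2C_1|\eta'|=-e^{a\psi}\big(1+(a|\psi'|-C_1)^2\big)\le-1 .$$
By (\ref{leibniz}), it suffices to take $2(C_0+1)^2C_3\,\varepsilon\le1$.
\end{proof}

With $N$ given by Lemma \ref{smooth}, fix the corresponding $\varepsilon$ and $\eta$. Let $q=1+\varepsilon$ and $p=q/(q-1)$. The function $(u,v)\mapsto u^pv^{1-p}$ on $[0,\infty)\times(0,\infty)$ is convex, increasing in $u$ and decreasing in $v$. Hence, for $\phi$ as in Lemma \ref{room}, any $\gamma\in\Gamma$ and any psh $u\ge0$,
\begin{equation}\label{power}
\Big(\frac{u}{N\circ\gamma}\Big)^p(e^\phi\eta)^{1-p}=u^p\big((N\circ\gamma)^qe^\phi\eta\big)^{1-p}\quad\text{is psh.}
\end{equation}

Cover $\bar\Omega$ by finitely many coordinate balls $U_i\Subset\Omega_1$. We choose them so that, near $\bar U_i$, the bundle $E$ is trivial and $\tilde B\to B$ has a section $s_i$. On $U_i\cap U_j$ we have $s_j=\sigma_{ji}s_i$, where $\sigma_{ji}\in\Gamma$ is locally constant and takes finitely many values. Take $\chi_i\in C_c^\infty(U_i)$ with $0\le\chi_i\le1$ and $\max_i\chi_i=1$ on $\Omega$.

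\medskip
\noindent{\bf Vocabulary.} A function $f$, defined on part of $E$ and possibly vector valued, is \emph{dominated} if there is a continuous psh function $\Theta$ on $E|_\Omega$ with $|f|\le\Theta$ wherever both are defined. Linear combinations and exponentials of dominated functions are dominated.

\medskip
The gluing technique of the next lemma is due to Stehl\'e \cite{Steh}.

\begin{lem}\label{glue}
For each $i$, let $u_i\ge0$ be a continuous psh function on $E|_{U_i\cap\Omega}$. The $u_i$ are dominated in each of the following cases:
\begin{enumerate}
\item[(a)] there is a continuous psh $\Theta$ on $E|_\Omega$ such that $u_i\le\max(u_j,\Theta)$ at all points over $U_i\cap U_j\cap\Omega$ where $\chi_i=0$ and $\chi_j=1$;
\item[(b)] all the differences $u_i-u_j$ are dominated.
\end{enumerate}
\end{lem}

\begin{proof}
(a) At each point, let $u$ be the maximum of $\Theta$ and of those $u_i$ that are defined there. Fix $b\in\Omega$. An index $i$ with $b\notin U_i$ has $\chi_i=0$ near $b$, so by hypothesis it can be omitted from the maximum near $b$. Thus $u$ is locally the maximum of a fixed finite family of continuous psh functions.

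(b) Let $\Theta\geq 0$ dominate all the differences, and take $C>0$ such that each $\chi_i+C\psi$ is psh on $\Omega$. Put $v_i=u_i+e^{\Theta+\chi_i+C\psi}$. Where $\chi_i=0$ and $\chi_j=1$, we have $v_j-v_i\ge(e-1)e^\Theta-\Theta>0$. So (a) applies to the $v_i$.
\end{proof}

\begin{lem}\label{linear}
Let $\gamma\mapsto R_\gamma\in GL_n(\R)$ be a representation of $\Gamma$ with $\|R_\gamma\|\le C\ell(\gamma)$. Let $x_i:E|_{U_i}\to\R^n$ be pluriharmonic maps such that all the $x_j-R_{\sigma_{ji}}x_i$ are dominated. Then the $x_i$ are dominated.
\end{lem}

\begin{proof}
For $w\in\hat\Omega_1$ and $x\in\R^n$, put
$$\|x\|_w=\sup_{\gamma\in\Gamma}\frac{|R_\gamma x|}{N(\gamma w)}.$$
By Lemma \ref{smooth}, this is a norm. It depends continuously on $w$, and is uniformly equivalent to $|x|$ for $w$ in a compact set. By construction, $\|R_\sigma x\|_{\sigma w}=\|x\|_w$.

Let $n_i=\|x_i\|_{s_i}$. Then $|n_i-n_j|\le\|x_j-R_{\sigma_{ji}}x_i\|_{s_j}$. So there is a continuous psh $\Theta\ge0$ on $E|_\Omega$ with $|n_i-n_j|\le\Theta$ for all $i,j$.

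Take $\varepsilon'>0$ so small that each $\phi=-\varepsilon'\chi_i$ is allowed in Lemma \ref{room}, and put
$$u_i=n_i^p\,(e^{-\varepsilon'\chi_i}\eta)^{1-p}.$$
This function is continuous. By (\ref{power}), applied to $u=|R_\gamma x_i|$, it is a supremum of psh functions. So it is psh.

Let $\beta=e^{\varepsilon'(p-1)/p}>1$. Where $\chi_i=0$ and $\chi_j=1$, we have $u_i=n_i^p\eta^{1-p}$ and $u_j=(\beta n_j)^p\eta^{1-p}$. If $u_i>u_j$ at such a point, then $(1-\beta^{-1})n_i\le n_i-n_j\le\Theta$, so $u_i\le C\Theta^p$. By Lemma \ref{glue}(a), the $u_i$ are dominated. As $|x_i|\le C(1+u_i)$, so are the $x_i$.
\end{proof}

\begin{prop}\label{sufficient}
A torus bundle $\cT\to B$ is Stein if $\|M_\gamma\|$ is majorizable on $B$.
\end{prop}

\begin{proof}
Take $\ell(\gamma)=\|M_\gamma\|$. Over $U_i$, let $x_i=\log|z|\in\R^k$, where $z$ is a fiber coordinate transported from $s_i(\bar U_i)$. The differences $x_j-M_{\sigma_{ji}}x_i$ have the form $\log|c|$, so they are bounded. By Lemma \ref{linear}, the $x_i$ are dominated. Since $z\mapsto\log|z|$ is proper, Lemma \ref{stein} applies.
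\end{proof}

\subsection{Proof of part (1) of the Main Theorem.}\label{partone}
Write the coordinates of $\C^d$ as $(y,z)\in\C^{d-k}\times\C^k$, where the $y_j$ are those that vanish somewhere on $D$. As $D$ is a Stein Reinhardt domain, it is logarithmically convex and stable under $y_j\mapsto ty_j$ for $0\le t\le1$. So $D$ retracts onto $D\cap\{y=0\}$, which is a logarithmically convex Reinhardt domain in $(\Cs)^k$. The classes of the $z_j$ form a basis of $H^1(D,\Z)$.

Consider a monomial automorphism of $D$. Each $y_j$ appears in it with nonnegative exponents, and does not appear in the $z$-components. The same holds for the inverse. The $(y,y)$-block of its matrix is thus a nonnegative integral matrix with a nonnegative integral inverse, that is, a permutation matrix. So the automorphism has the form
\begin{equation}\label{block}
(y,z)\mapsto\big(L(z)y,\ cz^{M}\big),
\end{equation}
where $L(z)$ permutes the $y_j$ and multiplies them by constants and monomials in $z$, and $M$ is the matrix of the action on $H^1(D,\Z)$.

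It follows that $E$ is a locally Stein open subset of a vector bundle $\mathcal E$ over a torus bundle $\cT\to B$ with monodromy $M_\gamma$. If $E$ is Stein, so is its closed submanifold $X=E\cap\{y=0\}\subset\cT$, and Proposition \ref{necessary} applies. Conversely, if $\|M_\gamma\|$ is majorizable, then $\cT$ is Stein by Proposition \ref{sufficient}. Hence $\mathcal E$ is Stein, and so is $E$ by the Docquier--Grauert theorem \cite{DG}. \hfill$\square$

\subsection{Proof of part (2) of the Main Theorem.}\label{bounded}
The idea that the Jacobians of the transition maps govern the problem goes back to Siu \cite{Siu}, whose hypothesis $b_1=0$ lets one take their logarithms. We treat the periods of these logarithms by Lemma \ref{linear}.

Let $D$ be a bounded Stein domain, and let
$$K_D(z)=\sup\Big\{|f(z)|\ \Big|\ f\in\cO(D),\ \int_D|f|\le1\Big\}.$$
By Montel's theorem, $\log K_D$ is continuous and psh. For $g\in\Aut(D)$, the map $f\mapsto(f\circ g)J_g^2$ preserves the $L^1$ norm, so $(K_D\circ g)|J_g|^2=K_D$. Ning, Zhang and Zhou \cite[Theorem 2.7]{NZZ} proved that $K_D$ is an exhaustion function on every bounded pseudoconvex domain. (The K\"ahler--Einstein volume form of Mok and Yau \cite{MY} could be used instead.) Adding a constant to $\frac12\log K_D$, we obtain a continuous psh exhaustion $\Psi\ge1$ of $D$ such that
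\begin{equation}\label{cocycle}
\Psi\circ g=\Psi+c_g,\qquad\text{where } c_g=-\log|J_g|\text{ is pluriharmonic.}
\end{equation}

\begin{lem}\label{harnack}
For each compact $K\subset D$ there is $C_K$ such that
$$\sup_K|c_g|+\sup_K\Psi\circ g\le C_K\Psi(gz_0)\qquad\text{for all }g\in\Aut(D).$$
If $\Gamma$ is finitely generated, there is $a>0$ with $\Psi(g_\gamma z_0)\le\Psi(z_0)e^{a|\gamma|}$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Let $W\Subset D$ be a domain containing $K$ and $z_0$. By (\ref{cocycle}), $c_g+\sup_W\Psi$ is a positive harmonic function on $W$. Its value at $z_0$ is at most $\Psi(gz_0)+\sup_W\Psi$. Harnack's inequality gives the first claim.

Now let $K$ contain $g_\sigma z_0$ for all $\sigma$ in a finite symmetric generating set. Then $\Psi(g_{\gamma\sigma}z_0)\le C_K\Psi(g_\gamma z_0)$, and the second claim follows by induction.
\end{proof}

Assume now that $b_1(D)<\infty$, and place ourselves in the setting of Section \ref{tools} with $\ell(\gamma)=\|M_\gamma\|$. Over $U_i$, write the points of $E$ as $[s_i(b),z^{(i)}]$, so that $z^{(j)}=g_{\sigma_{ji}}z^{(i)}$. We call a function $h$ on $D$ \emph{dominated} if all the $h(z^{(i)})$ are. By Lemma \ref{stein}, it suffices to show that $\Psi$ is dominated.

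Let $\cP$ be the real span of the functions $c_{g_\gamma}$, $\gamma\in\Gamma$. It is stable under composition with the $g_\gamma$, because $c_g\circ g'=c_{gg'}-c_{g'}$. By Lemma \ref{harnack}, for each $h\in\cP$ and each compact $K$,
\begin{equation}\label{expgrowth}
\sup_K|h\circ g_\gamma|=O(e^{a|\gamma|}).
\end{equation}
Let $\cP_0\subset\cP$ be the subspace of real parts of holomorphic functions on $D$.

\smallskip
\emph{Step 1: the elements of $\cP_0$ are dominated.} Let $h=\Re f\in\cP_0$. By (\ref{expgrowth}) and interior gradient estimates, the oscillation of $f\circ g_\gamma$ on any compact set is $O(e^{a|\gamma|})$. Write $\gamma$ as a shortest word and sum these bounds over its initial segments. We get $f(g_\gamma z_0)=O(e^{a|\gamma|})$, so $f$ also satisfies (\ref{expgrowth}). For $a'$ large, the series in
$$\theta=\log\sum_{\gamma\in\Gamma}e^{-a'|\gamma|}\big(1+|f\circ g_\gamma|\big)$$
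therefore converges locally uniformly. The function $\theta\ge0$ is continuous and psh, and $|\theta\circ g_\sigma-\theta|\le a'|\sigma|$. By Lemma \ref{glue}(b), $\theta$ is dominated. Since $|h|\le e^\theta$, so is $h$.

\smallskip
\emph{Step 2: the elements of $\cP$ are dominated.} The period map $h\mapsto[d^ch]$ is equivariant and has kernel $\cP_0$. As each $J_g$ is a nowhere vanishing holomorphic function, it embeds $\cP/\cP_0$ in $H^1(D,\Z)\otimes\R$. Choose $h_1,\dots,h_n\in\cP$ giving a basis of $\cP/\cP_0$, and let $x=(h_1,\dots,h_n):D\to\R^n$. Then
$$x\circ g_\gamma=R_\gamma x+e_\gamma,$$
where the components of $e_\gamma$ lie in $\cP_0$, and $R$ is a representation with $\|R_\gamma\|\le C\|M_\gamma\|$. Put $x_i=x(z^{(i)})$. Then $x_j-R_{\sigma_{ji}}x_i=e_{\sigma_{ji}}(z^{(i)})$ is dominated by Step 1. By Lemma \ref{linear}, $h_1,\dots,h_n$ are dominated. Together with $\cP_0$, they span $\cP$.

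\smallskip
\emph{Step 3.} By (\ref{cocycle}) and Step 2, the differences $\Psi(z^{(j)})-\Psi(z^{(i)})$ are dominated. By Lemma \ref{glue}(b), so is $\Psi$. This completes the proof of the Main Theorem. \hfill$\square$

\subsection{Proof of Theorem \ref{surface}.}
Assume $\delta(\ell)\le1$, and let $\Omega\Subset B$. Identify $\tilde B$ with the unit disk. For $\gamma\in\pi_1(B)$, let $P_\gamma$ be the Poisson kernel with pole at the end of a geodesic ray from $o$ through $\gamma o$, normalized by $P_\gamma(\gamma o)=1$. Then $P_\gamma(o)=e^{-\dist(o,\gamma o)}$, and $\log P_\gamma$ is $1$-Lipschitz for the Poincar\'e metric.

Lemma \ref{room} holds for any $\Omega\Subset B$. It gives $q>1$ and $\eta$ such that all the $P_\gamma^q\eta$ are superharmonic over $\Omega$. So is
$$N=\sum_\gamma\ell(\gamma)P_\gamma^q\,\eta,$$
and $N(o)<\infty$ because $q>\delta(\ell)$. For a small neighborhood $U$ of $o$, we have $2N\ge\ell(\gamma)$ on $\gamma U$. Pulling $2N$ back to $\tilde\Omega$ gives a majorant.

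Conversely, assume that $\ell$ is majorizable. Let $\Omega$ be obtained from $B$ by removing thin boundary collars, so that $\pi_1(\Omega)=\pi_1(B)$. Identify $\tilde\Omega$ with the disk, with $o=0$ and Poincar\'e distance $\dist_\Omega$. The means of the majorant $N$ over the circles $|\zeta|=r$ are finite and nonincreasing in $r$. So for $s>1$, the function $N(\zeta)(1-|\zeta|)^s$ is integrable for the hyperbolic area. Shrink $U$ so that its translates are disjoint. They all have the same hyperbolic area, and $1-|\zeta|$ is comparable to $e^{-\dist_\Omega(o,\gamma o)}$ on $\gamma U$. Hence
$$\sum_\gamma\ell(\gamma)e^{-s\dist_\Omega(o,\gamma o)}<\infty\qquad\text{for all }s>1 .$$

Since $B$ has no cusps, its geodesic loops at $b_0$ stay in a fixed compact set. On that set, the Poincar\'e metric of $\Omega$ converges uniformly to that of $B$ as $\Omega$ increases to $B$. So, given $\varepsilon>0$, we have $\dist_\Omega(o,\gamma o)\le(1+\varepsilon)\dist(o,\gamma o)$ for all $\gamma$ once $\Omega$ is large enough. Thus $\delta(\ell)\le1+\varepsilon$ for every $\varepsilon>0$. \hfill$\square$

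\subsection{Proofs of Corollary \ref{classS} and Theorem \ref{anyD}.}
We need a smooth version of the word length. Suppose that $\Gamma=\pi_1(B)$ is finitely generated and that $\Omega\Subset B$. Take $\chi\ge0$ in $C_c^\infty(\tilde B)$ with $\sum_\gamma\chi(\gamma^{-1}w)=1$ over $\Omega$, and put
$$r(w)=\sum_\gamma|\gamma|\,\chi(\gamma^{-1}w).$$
Near any point, the number of nonzero terms is uniformly bounded, and so are the differences between their coefficients $|\gamma|$. Hence $r'$ and $\cL r$ are bounded over $\Omega$, and $r\ge|\gamma|-C$ on $\gamma U$ for a small neighborhood $U$ of $o$.

\begin{proof}[Proof of Corollary \ref{classS}]
Part (a) follows from the Main Theorem and Theorem \ref{surface}.

For (b), consider any bundle with fiber $D$ over a Stein base $B$, and let $\Omega\Subset B$. We must find a majorant of $\|M_\gamma\|$ on $\tilde\Omega$. Replacing $B$ by some $B_s$, we may assume $\Gamma$ finitely generated. By the Berger--Wang theorem \cite{BW}, the exponential growth rate of the norms of the products of finitely many given matrices equals that of their spectral radii. Hence $\|M_\gamma\|=O(e^{\varepsilon|\gamma|})$ for every $\varepsilon>0$. For small $\varepsilon$, Lemma \ref{room} with $N=1$ shows that $e^{\varepsilon r}\eta$ is plurisuperharmonic over $\Omega$. A multiple of it is a majorant.

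If $b_1(D)\le1$, then $k\le1$ and $M_g=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyD}]
By (\ref{cocycle}), $\ell(\gamma)=\Psi(g_\gamma z_0)$ differs from $\log^+(1/|J_{g_\gamma}(z_0)|)$ by a bounded amount. Assume that $\ell$ is majorizable. In the setting of Section \ref{tools}, put
$$\Theta(w,z)=\eta(w)^{1-p}\,\sup_{\gamma\in\Gamma}\Big(\frac{\Psi(g_\gamma z)}{N(\gamma w)}\Big)^p .$$
By Lemma \ref{harnack}, the harmonic functions $c_{g_\gamma}/\ell(\gamma)$ are locally uniformly bounded. So the family $(\Psi\circ g_\gamma)/\ell(\gamma)$ is locally bounded and equicontinuous. By Lemma \ref{smooth}, the same is true of the family $\ell(\gamma)/N(\gamma w)$. Thus $\Theta$ is continuous, and it is psh by (\ref{power}). It is $\Gamma$-invariant, and at least $c\,\Psi(z)^p$ locally in $w$. By Lemma \ref{stein}, $E$ is Stein.

(a) Let $\mu>\tau(g)$, and choose $n$ with $k_D(z_0,g^nz_0)<n\mu$. Join $z_0$ to each of the points $g^{\pm n}z_0$ by a chain of holomorphic disks of length less than $n\mu$. Shrinking the disks slightly, we may assume that they lie in some $W\Subset D$. For $f\in\Aut(D)$, apply Harnack's inequality on each disk to the positive pluriharmonic function $c_f+\sup_W\Psi$. This gives
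$$\Psi(fg^{\pm n}z_0)\le e^{n\mu}\big(\Psi(fz_0)+\sup\nolimits_W\Psi\big).$$
By iteration, $\Psi(g^jz_0)=O(e^{\mu|j|})$. Hence $\delta(\ell)\le m\tau(g)/2\pi^2$, and Theorem \ref{surface} applies.

(b) Let $\phi$ be the squared distance to the submanifold, and take $b_0$ on the submanifold. Near it, $\phi$ is smooth and strictly psh, and $|\phi'|\le C\sqrt\phi$. For small $t$, the tubes $T_t=\{\phi<t\}$ are Stein and all have the same finitely generated fundamental group. Take one of them as $B$ and a smaller one as $\Omega$.

Let $P=e^{ar}$, with $a$ as in Lemma \ref{harnack}. Over $\Omega$, the quotients $P'/P$ and $\cL P/P$ are bounded. By (\ref{leibniz}), over $T_t$ we have
$$\cL\big(P\,(t-\phi)\big)\le P\,\big(-c+C\sqrt t+Ct\big),$$
with $c>0$ and $C$ independent of $t$. This is negative for small $t$. A multiple of $P\,(t-\phi)$ then shows that $\ell$ is majorizable on $T_t$.
\end{proof}

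\subsection{Proof of Theorem \ref{allR}.}\label{reinhardt}
Let $G_0$ be the identity component of $\Aut(D)$. We use the following results of Kruzhilin \cite{Kru} and Shimizu \cite{Shi}.
\begin{itemize}
\item Every automorphism of $D$ is the product of an element of $G_0$ and a monomial automorphism.
\item After a monomial change of coordinates, $D\subset P\times\C^{d'}$, where $P=P_1\times\C^l$ and $P_1$ is a product of unit balls, and the elements of $G_0$ have the form
$$(\zeta,v)\mapsto\big(\alpha(\zeta),\Lambda(\zeta)v\big).$$
The maps $\alpha$ act transitively on $P$, and each is the product of an automorphism of $P_1$ and an affine map of $\C^l$. The invertible matrices $\Lambda(\zeta)$ are holomorphic in $\zeta$ and block diagonal, and $D$ is invariant under the unitary group of each block.
\end{itemize}

(a) By (\ref{block}), the $d\times d$ matrix of a monomial automorphism $g$ has the same value of $\rho$ as $M_g$. The group $G_0$ acts trivially on $H^1(D,\Z)$. So the ``if'' part follows from Corollary \ref{classS}(b). If a monomial automorphism has $\rho>1$, part (1) of the Main Theorem and Theorem \ref{surface} give a non-Stein bundle over a thick annulus.

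(b) Write $v=(y,z)$, where the $z_j$ are the coordinates that never vanish on $D$. By unitary invariance, each $z_j$ is a block by itself. As in Section \ref{partone}, $F=D\cap\{\zeta=0,\ y=0\}$ is a nonempty Reinhardt domain in $(\Cs)^k$, and $D$ retracts onto it. The fibers of $D\cap\{y=0\}\to P$ are the sets $hF$, with $h\in G_0$.

Let $g$ be a monomial automorphism. By (\ref{block}), it permutes the coordinates $(\zeta,y)$ up to constants and monomials in $z$. So it preserves $F$. Since it normalizes $G_0$, it permutes the sets $hF$, and in particular preserves $\{y=0\}$. Thus each $\zeta_i\circ g$ has the form $c_iz^{\kappa_i}\zeta_{i'}$. This function is constant on each $hF$, so $\kappa_i=0$. Hence $g$ induces an automorphism of $P$ that permutes and rescales the coordinates, and it necessarily respects the splitting $P_1\times\C^l$.

Consequently every automorphism of $D$ has the form
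$$(\zeta,y,z)\mapsto\big(\alpha(\zeta),\ L(\zeta,z)y,\ c(\zeta)z^M\big),$$
where $M$ is its matrix on $H^1(D,\Z)$. The maps $\alpha$ define $B'$, which is an affine bundle over a bundle with fiber $P_1$. The latter is Stein by Corollary \ref{classS}(b), so $B'$ is Stein.

Moreover, $E$ is a locally Stein open subset of a vector bundle over a torus bundle $\cT\to B'$ with monodromy $M_\gamma$. The fibers of $E\cap\{y=0\}\subset\cT$ over $B'$ are nonempty Reinhardt domains. We conclude by Propositions \ref{necessary} and \ref{sufficient}, as in Section \ref{partone}. \hfill$\square$

\section{Open problems.}

\subsection{Bounded domains of class $\cS$.}
We have not characterized all bounded domains of class $\cS$. When $b_1<\infty$, a counterexample must have an automorphism with $\rho(M_g)>1$. By Section \ref{noconverse}, the existence of such an automorphism is not sufficient in dimension three. What additional invariant is needed, and is one needed in dimension two?

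\subsection{Infinite Betti number.}
The proof in Section \ref{bounded} uses only that $\cP/\cP_0$ is finite dimensional, with majorizable monodromy. Without this finiteness, we only have Theorem \ref{anyD}. Suppose that for each loop in $D$, the absolute value of the winding number of $J_{g_\gamma}$ along that loop is a majorizable function of $\gamma$. Is $E$ Stein? We have not been able to decide this.

\end{document}
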